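\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PO}{Player~$1$\xspace}
\newcommand{\PT}{Player~$2$\xspace}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\race}{\operatorname{race}}
\newcommand{\TOW}{\operatorname{TOW}}
\newcommand{\Steps}{\mathsf{Steps}}

\title{A Tight Pipe Theorem for\\ Poorman Discrete-Bidding Games on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{poorman discrete-bidding game}, two players with integer budgets bid for the right to move a token on a graph, and the winning bid goes to the bank. The \emph{threshold budget} $T_v(B)$ is the least budget with which \PO can force the token from $v$ to a target against a budget of $B$. Avni, Meggendorfer, Sadhukhan, Tkadlec, and \v{Z}ikeli\'c proved that in DAGs it stays within a constant of $\tau_vB$, where $\tau_v$ is the threshold ratio under continuous bidding. For general graphs they conjectured an error of $O(\log B)$. We prove that the error is bounded independently of $B$ in every graph, and that its worst case over graphs with $n$ vertices is $\Theta(2^{n/2})$. We also settle their two other conjectures. Winning bids are proportional to the budget up to an additive constant, but winning can take $\Omega(B)$ turns rather than $O(\log B)$. Finally, we show that thresholds need not be eventually periodic even when all ratios are rational.
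\end{abstract}

\section{Introduction}

A \emph{bidding game}~\cite{LLPU96,LLPSU99} is played by two players who push a token along the edges of a finite directed graph. Each player has a budget, and every move is sold in an auction. We study reachability objectives, so \PO tries to bring the token to a target vertex and \PT tries to prevent this.

The winner of an auction pays either the opponent (\emph{Richman} bidding) or the bank (\emph{poorman} bidding), and bids are either real (\emph{continuous} bidding) or integer (\emph{discrete} bidding). Continuous poorman games were solved in~\cite{LLPSU99} and extended to infinite-duration objectives in~\cite{AHI18}. Most work on discrete bidding concerns the Richman rule~\cite{DP10,AAH21,AS25,AM26}. Poorman discrete bidding, with ties resolved in favor of \PO, was introduced by Avni, Meggendorfer, Sadhukhan, Tkadlec, and \v{Z}ikeli\'c~\cite{AMSTZ23}, and it is the subject of this paper.

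The quantity of interest is the \emph{threshold budget} $T_v(B)$, the least budget with which \PO wins from vertex $v$ when \PT holds $B$. Its continuous counterpart is $\tau_vB$, where $\tau_v$ is the \emph{threshold ratio} of $v$. The \emph{Pipe theorem} of~\cite{AMSTZ23} compares the two. In a DAG whose longest path from $v$ has length $d$,
\[
\tau_v\cdot(B-d)\;\le\;T_v(B)\;\le\;\tau_v\cdot B .
\]
The upper bound holds in every graph. The proof of the lower bound lets \PT round her continuous bids up, at a cost of one coin per turn, and so it needs plays of bounded length. For graphs with cycles, the experiments in~\cite{AMSTZ23} show a gap $\tau_vB-T_v(B)$ that appears to grow logarithmically, and the authors conjecture that it is $O(\log B)$. To the best of our knowledge, even the convergence of $T_v(B)/B$ to $\tau_v$ has not been proved for such graphs.

\begin{figure}[t]
\centering
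\begin{tikzpicture}[>=stealth,xscale=1.45,every node/.style={draw,circle,minimum size=7mm,inner sep=0pt}]
\node[rectangle] (t) at (-4,0) {$t$};
\node (p3) at (-3,0) {$p_3$}; \node (p2) at (-2,0) {$p_2$}; \node (p1) at (-1,0) {$p_1$};
\node (c) at (0,0) {$c$};
\node (q1) at (1,0) {$q_1$}; \node (q2) at (2,0) {$q_2$}; \node (q3) at (3,0) {$q_3$};
\node[rectangle] (s) at (4,0) {$s$};
\path[->] (c) edge (p1) (p1) edge (p2) (p2) edge (p3) (p3) edge (t)
 (c) edge (q1) (q1) edge (q2) (q2) edge (q3) (q3) edge (s)
 (p1) edge[bend left=35] (c) (p2) edge[bend left=55] (c) (p3) edge[bend left=70] (c)
 (q1) edge[bend left=35] (c) (q2) edge[bend left=55] (c) (q3) edge[bend left=70] (c);
\end{tikzpicture}
\caption{The two-arm game $\G_3$.}\label{fig:arms}
\end{figure}

\begin{example}\label{ex:arms}
The \emph{two-arm game} $\G_m$ (Fig.~\ref{fig:arms}) has a center $c$ with edges to $p_1$ and $q_1$. For $1\le i\le m$, the edges from $p_i$ lead to $p_{i+1}$ and $c$, and those from $q_i$ lead to $q_{i+1}$ and $c$. Here $p_{m+1}$ is the target $t$ and $q_{m+1}$ is a sink $s$. Each player needs $m+1$ wins in a row, and by symmetry $\tau_c=1$. Since \PT pays at least one coin per win, $T_c(m)=0$, so the tie-breaking rule is worth at least $m$ coins to \PO. We will show that for all large budgets it is worth $\Theta(2^m)$ coins, and that up to a constant factor no game of the same size has a larger gap.
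\end{example}

\subsubsection*{Our Contribution}

\paragraph{A pipe for every graph.}
We prove that in every game with $n$ vertices besides the target and the sink, for every such vertex $v$ and every $B\in\Nat$,
\[
\tau_vB-2^{n/2+6}\cdot\frac{\tau_v}{1+\tau_v}\;\le\;T_v(B)\;\le\;\tau_vB
\]
(Thm.~\ref{thm:pipe}). The conjecture of~\cite{AMSTZ23} thus holds with $O(1)$ in place of $O(\log B)$, and the growth seen in the experiments must stop. We also give a second bound, in terms of the continuous bids (Thm.~\ref{thm:explicit}). For tug-of-war games it shows that the factor $d$ of the DAG case can be replaced by $O(n^3)$.

\paragraph{Tightness.}
The order $2^{n/2}$ is optimal. The two-arm games attain it for all sufficiently large budgets (Thm.~\ref{thm:tight}).

\paragraph{Bids, duration, and periodicity.}
Two further conjectures are made in~\cite{AMSTZ23}. The first says that winning bids at the threshold are within a constant of a fixed fraction of $B$. We prove it (Cor.~\ref{cor:bids}). The second says that \PO can win from the threshold in $O(\log B)$ turns. We prove it for games in which all continuous bids are positive, and we disprove it in general (Thm.~\ref{thm:steps}). Finally, thresholds in DAGs are eventually periodic, and this is known to fail in a cyclic game with irrational ratios~\cite{AMSTZ23}. We show that it can fail with rational ratios too (Thm.~\ref{thm:aperiodic}).

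\section{Preliminaries}

A game is a tuple $\G=\zug{V,E,t,s}$, where $\zug{V,E}$ is a finite directed graph, $t$ is the \emph{target}, and $s$ is the \emph{sink}. Play stops at $t$ and at $s$. The other $n=|V|-2$ vertices are \emph{interior}. As in~\cite{AMSTZ23}, each interior vertex has a path to $t$ and a path to $s$. The set of out-neighbors of $v$ is $N(v)$.

In a \emph{configuration} $\zug{v,B_1,B_2}$ the token is on $v$ and Player~$i$ holds $B_i\in\Nat=\{0,1,\dots\}$. The players simultaneously choose \emph{actions} $\zug{b_i,u_i}$, with an integer bid $0\le b_i\le B_i$ and $u_i\in N(v)$. The next configuration is $\zug{u_1,B_1-b_1,B_2}$ if $b_1\ge b_2$, and $\zug{u_2,B_1,B_2-b_2}$ otherwise. \PO \emph{wins} from a configuration if he has a pure strategy that forces a visit to $t$.

\begin{definition}[Threshold budgets]
For $B\in\Nat$, let $T_v(B)$ be the least $B_1$ such that \PO wins from $\zug{v,B_1,B}$. In particular $T_t(B)=0$ and $T_s(B)=\infty$. For $B<0$ we set $T_v(B)=0$ at every vertex, including $s$.
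\end{definition}

Each $T_v$ is nondecreasing. The only useful answers to a bid $b$ of \PO are $0$ and $b+1$, so for interior $v$ and $B\in\Nat$ we have~\cite[Sec.~6]{AMSTZ23}
\begin{equation}\label{eq:rec}
T_v(B)=\min_{b\in\Nat}\ \max\Big\{\,b+\min_{u\in N(v)}T_u(B),\ \max_{w\in N(v)}T_w(B-b-1)\Big\}.
\end{equation}
We note two special cases. If $s\in N(v)$, then $T_v(B)=B+\min_{u\in N(v)}T_u(B)$. If $N(v)=\{u,w\}$, then by monotonicity every $b\in\Nat$ satisfies
\begin{equation}\label{eq:two}
T_v(B)\le\max\{b+T_u(B),\ T_w(B-b-1)\}.
\end{equation}

\begin{theorem}[\cite{LLPSU99}; see also~\cite{AHI18}]
The threshold ratios under continuous bidding are the unique values in $[0,\infty]$ such that $\tau_t=0$, $\tau_s=\infty$, and every interior $v$ satisfies
\begin{equation}\label{eq:cont}
\tau_v=\frac{1+\tau_v^-}{1+1/\tau_v^+},\qquad\text{where }\ \tau_v^-=\min_{u\in N(v)}\tau_u\ \text{ and }\ \tau_v^+=\max_{u\in N(v)}\tau_u .
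\end{equation}
\end{theorem}

The cited papers state this for the shares $\tau_v/(1+\tau_v)$ of the total budget. By~\eqref{eq:cont}, every $u\in N(v)$ satisfies $\tau_v\le1+\tau_u$ and $1/\tau_v\le1+1/\tau_u$. Following shortest paths to $t$ and to $s$ gives
\begin{equation}\label{eq:range}
1/n\le\tau_v\le n\qquad\text{for interior }v.
\end{equation}
The continuous bid at $v$, as a fraction of \PT's budget, is $r_v=\tau_v-\tau_v^-=1-\tau_v/\tau_v^+\in[0,1]$. We call $v$ \emph{flat} if $r_v=0$. In this case $\tau_v^-=\tau_v=\tau_v^+$, and otherwise $\tau_v^-<\tau_v<\tau_v^+$.

The \emph{race game} $\race(a,b)$ is the DAG in which \PO must win $a$ biddings before \PT wins $b$. The \emph{tug-of-war game} $\TOW(n)$ is a path from $t$ to $s$ with $n$ interior vertices, each having edges to its two neighbors.

\begin{theorem}[{\cite[Secs.~4.1 and~5]{AMSTZ23}}]\label{thm:known}
In every game, $T_v(B)\le\tau_vB$ for all interior $v$ and $B\in\Nat$. The threshold at the root of $\race(a,b)$ is $a\lfloor B/b\rfloor$. The threshold at the middle vertex of $\TOW(3)$ is $\max\{B-1,0\}$.
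\end{theorem}

Since there are finitely many actions in each turn, a winning strategy of \PO reaches $t$ within a bounded number of turns. Let $\rho_B(v)$ be the least number of turns within which he can force $t$ from $\zug{v,T_v(B),B}$. The following lemma will take the place of a topological order.

\begin{lemma}\label{lem:descent}
Let $B\in\Nat$ and let $v$ be interior. The first action $\zug{b,u}$ of any winning strategy from $\zug{v,T_v(B),B}$ satisfies
\begin{equation}\label{eq:action}
T_v(B)\ge b+T_u(B)\qquad\text{and}\qquad T_v(B)\ge T_w(B-b-1)\ \text{ for all }w\in N(v).
\end{equation}
Moreover, one can select such an action at every interior vertex so that, from any interior vertex, the selected moves lead to $t$ without repeating a vertex.
\end{lemma}

\begin{proof}
The inequalities come from the answers $0$ and $b+1$ of \PT. The second one is trivial if $b\ge B$. Select at $v$ the first action of a strategy that wins within $\rho_B(v)$ turns. Then $T_u(B)\le T_v(B)$, so $u\ne s$. If equality holds, then $b=0$ and the answer $0$ leads to $\zug{u,T_u(B),B}$, so $\rho_B(u)<\rho_B(v)$. Hence the pair $(T_v(B),\rho_B(v))$ decreases lexicographically along the selected moves.
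\end{proof}

We call the resulting paths \emph{$B$-descents}. Note that~\eqref{eq:action} forces $b\ge B$ when $s\in N(v)$.

\section{Threshold Budgets for Games on General Graphs}

We prove two lower bounds on $T_v(B)$. The first has a short proof and already gives a pipe of constant width. The second has the optimal dependence on $n$.

\subsection{A Pipe from the Continuous Bids}

When $s\notin N(v)$, Eq.~\eqref{eq:cont} says that $\tau_v$ is a weighted average of $\tau_v^-$ and $\tau_v^+$. Up to rounding, the gap $\tau_vB-T_v(B)$ is averaged with the same weights. The rounding errors therefore add up along a random walk rather than along a longest play. We bound their total by a sum of functions $\min\{\sigma,\tau_u\}$, the usual device for counting visits of a one-dimensional martingale.

\begin{theorem}\label{thm:explicit}
For $\sigma\in[0,\infty)$ let $H(\sigma)=\sum_u\min\{\sigma,\tau_u\}/r_u$, where $u$ ranges over the interior vertices that are not flat. Then $T_v(B)\ge\tau_vB-H(\tau_v)$ for all $v\ne s$ and all integers $B$.
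\end{theorem}

\begin{proof}
The bound is trivial for $v=t$ and for $B<0$. Suppose it fails, and take the least $B$ for which it does. Follow a $B$-descent from a violating vertex. Let $v$ be the last violating vertex on it, and let $\zug{b,u}$ be the action selected there. Then $T_u(B)\ge\max\{0,\tau_uB-H(\tau_u)\}$. Since $H(\sigma)/\sigma$ is nonincreasing, the function $\sigma\mapsto\max\{0,\sigma B-H(\sigma)\}$ is nondecreasing. Thus~\eqref{eq:action} gives
\begin{equation}\label{eq:ex1}
T_v(B)\ge b+\tau_v^-B-H(\tau_v^-).
\end{equation}
If $v$ is flat, then~\eqref{eq:ex1} implies the bound at $v$. The same is true if $s\in N(v)$, because then $b\ge B$, $\tau_v=1+\tau_v^-$, and $H$ is nondecreasing. In the remaining case, \eqref{eq:action} and the minimality of $B$ give
\begin{equation}\label{eq:ex2}
T_v(B)\ge\tau_v^+(B-b-1)-H(\tau_v^+).
\end{equation}
Put $p=\tau_v^+/(1+\tau_v^+)$, so that $p=(1-p)\tau_v^+$ and $\tau_v=p\tau_v^-+(1-p)\tau_v^+$. Averaging~\eqref{eq:ex1} and~\eqref{eq:ex2} with weights $p$ and $1-p$ cancels $b$ and yields
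\[
T_v(B)\ge\tau_vB-\big(pH(\tau_v^-)+(1-p)H(\tau_v^+)+p\big).
\]
Every summand of $H$ is concave, so it contributes a nonnegative amount to $H(\tau_v)-pH(\tau_v^-)-(1-p)H(\tau_v^+)$. The summand of $v$ itself contributes $p(\tau_v-\tau_v^-)/r_v=p$. Hence $v$ satisfies the bound, a contradiction.
\end{proof}

\begin{corollary}
In $\TOW(n)$, every interior $v$ satisfies $T_v(B)\ge\tau_v\cdot\big(B-n(n+3)^2/8\big)$.
\end{corollary}

\begin{proof}
Index the vertices by their distance $k$ from $t$, and let $\omega=\pi/(n+3)$. The numbers $\tau_k=\sin(k\omega)/\sin((k+2)\omega)$ have differences
\[
r_k=\tau_k-\tau_{k-1}=\frac{\sin\omega\,\sin2\omega}{\sin((k+1)\omega)\,\sin((k+2)\omega)}>0\qquad(1\le k\le n).
\]
Thus $r_{k+1}=\tau_{k+1}r_k$ for $k<n$ and $r_n=1$, which is~\eqref{eq:cont}. So these are the threshold ratios. Finally, $r_k\ge\sin\omega\sin2\omega\ge8/(n+3)^2$ and $H(\tau_v)\le\tau_v\sum_k1/r_k$.
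\end{proof}

\subsection{A Pipe of Optimal Width}

The bound of Thm.~\ref{thm:explicit} is poor when a vertex is nearly flat. Our main result has no such dependence.

\begin{theorem}[Pipe theorem for general graphs]\label{thm:pipe}
In every game with $n$ interior vertices, every interior $v$ and every $B\in\Nat$ satisfy
\[
\tau_vB-2^{n/2+6}\cdot\frac{\tau_v}{1+\tau_v}\;\le\;T_v(B)\;\le\;\tau_vB .
\]
\end{theorem}

The idea is to start where the suitably normalized gap is largest, and to walk once toward the target and once toward the sink. Along either walk, the shortfall from the largest gap grows at most geometrically, and at the end it is comparable to the gap itself. The two walks visit disjoint ranges of ratios, so together they take at most $n+1$ steps. This is the source of the exponent $n/2$.

A \emph{level} is a value taken by $\tau$, and it is \emph{inner} if it is neither $0$ nor $\infty$. For a level $\sigma$, let
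\[
S_\sigma(B)=\min\{T_v(B):\tau_v\ge\sigma\}.
\]
The first lemma provides one step of both walks. It lets us ignore flat vertices and moves of \PO that raise the ratio.

\begin{lemma}\label{lem:cross}
For every inner level $\sigma$ and $B\in\Nat$, there are levels $\alpha<\sigma<\beta$ and a bid $b\in\Nat$ such that
\[
\sigma(1+1/\beta)\le1+\alpha,\qquad S_\sigma(B)\ge b+S_\alpha(B),
\]
and one of the following holds:
\begin{itemize}
\item $\beta=\infty$ and $b\ge B$;
\item $\beta<\infty$, $b<B$, and $S_\sigma(B)\ge S_\beta(B-b-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow a $B$-descent from a vertex that attains $S_\sigma(B)$. Let $v$ be the last vertex on it with $\tau_v\ge\sigma$, and let $\zug{b,u}$ be the action selected there. Thresholds do not increase along the descent, so $T_v(B)=S_\sigma(B)$. Put $\alpha=\tau_u<\sigma$. Then $v$ is not flat, so $\tau_v^+>\sigma$. If $b\ge B$, put $\beta=\infty$. Otherwise $s\notin N(v)$, and we put $\beta=\tau_v^+$. In both cases $\sigma(1+1/\beta)\le\tau_v(1+1/\tau_v^+)=1+\tau_v^-\le1+\alpha$. The other inequalities follow from~\eqref{eq:action}.
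\end{proof}

The second lemma controls the growth along a walk.

\begin{lemma}\label{lem:growth}
Let $\lambda>1$ and $\varepsilon>0$, and let $z_0,\dots,z_k\ge0$ satisfy $z_0=0$ and $z_k\ge1$. Suppose that for each $i<k$ there is $\mu>0$ with
\[
z_{i+1}\le\mu z_i-\frac{(\lambda-\mu)^2}{\mu}+\varepsilon .
\]
Then $1/\varepsilon\le\lambda^{k+1}/(\lambda-1)^2$.
\end{lemma}

\begin{proof}
By shortening the sequence we may assume that $z_i<1$ for $i<k$. For $0\le z<1$, the AM--GM inequality gives
\[
\mu z-\frac{(\lambda-\mu)^2}{\mu}=2\lambda-\mu(1-z)-\frac{\lambda^2}{\mu}\le2\lambda\big(1-\sqrt{1-z}\big)\le\lambda(z+z^2).
\]
The last step uses $2(1-\sqrt{1-z})=z+(1-\sqrt{1-z})^2$. Hence the numbers $u_i=z_i+\varepsilon/(\lambda-1)$ satisfy $u_{i+1}\le\lambda u_i(1+u_i)$, and therefore $1/u_i\le\lambda/u_{i+1}+1$. Iterating and using $u_k\ge1$, we obtain
\[
\frac{\lambda-1}{\varepsilon}=\frac1{u_0}\le\lambda^k+\frac{\lambda^k-1}{\lambda-1}\le\frac{\lambda^{k+1}}{\lambda-1}.\qedhere
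\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:pipe}]
The upper bound is part of Thm.~\ref{thm:known}. For the lower bound, fix $B_0\in\Nat$ and let
\[
M=\max\Big\{\frac{1+\sigma}{\sigma}\big(\sigma B-S_\sigma(B)\big)\ :\ \sigma\text{ an inner level},\ 0\le B\le B_0\Big\}.
\]
Since $T_v(B)\ge S_{\tau_v}(B)$ and $B_0$ is arbitrary, it suffices to show that $M\le2^{n/2+6}$. We may assume $M>0$. Let the maximum be attained at $\sigma=\theta$ and $B=B^*$.

\medskip\noindent\emph{Normalization.}
Put $\kappa=M/(1+\theta)^2$. For a finite level $\sigma$ and $0\le B\le B_0$, define
\[
x_\sigma(B)=\frac{S_\sigma(B)-\sigma(B-\kappa)}{\kappa}+\theta^2 .
\]
The identity $(\sigma+\theta^2)(1+\sigma)-(\sigma-\theta)^2=\sigma(1+\theta)^2$ shows that
\[
x_\sigma(B)-\frac{(\sigma-\theta)^2}{1+\sigma}=\frac1\kappa\Big(S_\sigma(B)-\sigma B+\frac{M\sigma}{1+\sigma}\Big).
\]
By the choice of $M$, and since $S_0=0$, it follows that
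\begin{equation}\label{eq:x}
x_\sigma(B)\ge\frac{(\sigma-\theta)^2}{1+\sigma},\qquad x_\theta(B^*)=0,\qquad x_0(B)=\theta^2 .
\end{equation}
Moreover, $0\le S_\theta(B^*)=\theta\big(B^*-\kappa(1+\theta)\big)$, so $B^*\ge\kappa$.

\medskip\noindent\emph{One step.}
Apply Lem.~\ref{lem:cross} to an inner level $\sigma$ and a budget $0\le B\le B_0$. Write
\[
D=\frac B\kappa-1,\qquad A=\frac{S_\sigma(B)}{\kappa}+\theta^2=\sigma D+x_\sigma(B).
\]
Let $y=x_\beta(B-b-1)/\beta$ if $\beta<\infty$, and $y=1$ if $\beta=\infty$. We claim that
\begin{equation}\label{eq:step}
(1+1/\beta)A\ \ge\ (1+\alpha)D+x_\alpha(B)+y-1/\kappa .
\end{equation}
Indeed, $S_\sigma(B)\ge b+S_\alpha(B)$ means that $A\ge b/\kappa+\alpha D+x_\alpha(B)$. If $\beta=\infty$, then $b/\kappa\ge D+1$, and~\eqref{eq:step} follows. Otherwise, $S_\sigma(B)\ge S_\beta(B-b-1)$ means that $A/\beta\ge D-(b+1)/\kappa+y$, and we add the two inequalities.

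We bound the left side of~\eqref{eq:step} in two ways, both using $\sigma(1+1/\beta)\le1+\alpha$. If $D\ge0$, it is at most $(1+\alpha)D+(1+1/\beta)x_\sigma(B)$. Since $A\ge0$, it is always at most $(1+\alpha)A/\sigma=(1+\alpha)(D+x_\sigma(B)/\sigma)$. Therefore
\begin{align}
x_\alpha(B)&\le(1+1/\beta)\,x_\sigma(B)-y+1/\kappa&&\text{if }B\ge\kappa,\label{eq:down}\\
y&\le(1+\alpha)\,x_\sigma(B)/\sigma-x_\alpha(B)+1/\kappa&&\text{in all cases.}\label{eq:up}
\end{align}

\medskip\noindent\emph{Walking toward the target.}
Start at $\sigma=\theta$, keep $B=B^*$, and replace $\sigma$ by $\alpha$ until level $0$ is reached. Say this takes $k_1$ steps. By~\eqref{eq:x}, the values $x_\sigma(B^*)/\theta^2$ are nonnegative, start at $0$, and end at $1$. Let $\lambda=1+1/\theta$, and in each step let $\mu=1+1/\beta$. For finite $\beta$, Eq.~\eqref{eq:x} gives
\[
y\ge\frac{(\beta-\theta)^2}{\beta(1+\beta)}=\theta^2\,\frac{(\lambda-\mu)^2}{\mu},
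\]
and for $\beta=\infty$ both $y$ and the last expression equal $1$. So by~\eqref{eq:down}, Lem.~\ref{lem:growth} applies with $\varepsilon=1/(\kappa\theta^2)$. It gives $\kappa\le\lambda^{k_1+1}$, that is,
\begin{equation}\label{eq:M1}
M\le(1+\theta)^2\,(1+1/\theta)^{k_1+1}.
\end{equation}

\medskip\noindent\emph{Walking toward the sink.}
Start at $(\sigma,B)=(\theta,B^*)$, and replace $(\sigma,B)$ by $(\beta,B-b-1)$ until level $\infty$ is reached. Say this takes $k_2$ steps. The budget stays in $[0,B_0]$ as long as the level is finite. Consider the sequence that starts with $x_\theta(B^*)/\theta=0$ and continues with the values $y$ of the successive steps. It is nonnegative and ends at $1$. Let $\lambda=1+\theta$, and in each step let $\mu=1+\alpha$. Then $x_\alpha(B)\ge(\lambda-\mu)^2/\mu$ by~\eqref{eq:x}. So by~\eqref{eq:up}, Lem.~\ref{lem:growth} applies with $\varepsilon=1/\kappa$. It gives $\kappa\le\lambda^{k_2+1}/\theta^2$, that is,
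\begin{equation}\label{eq:M2}
M\le(1+1/\theta)^2\,(1+\theta)^{k_2+1}.
\end{equation}

\medskip\noindent\emph{Combining the walks.}
There are at most $n$ inner levels, and the walks share only $\theta$. Hence $k_1+k_2\le n+1$. Put $a=\log_2(1+\theta)$, $a'=\log_2(1+1/\theta)$, and $h=a+a'$. Averaging the logarithms of~\eqref{eq:M1} and~\eqref{eq:M2} with weights $a/h$ and $a'/h$ gives
\[
\log_2M\le\frac{2a^2+2a'^2+(n+3)aa'}{h}=2h+\frac{(n-1)aa'}{h}.
\]
We have $aa'\le1$. To see this, write $aa'=\ln\xi\,\ln(1-\xi)/\ln^22$ with $\xi=1/(1+\theta)$. This function is symmetric about $\xi=1/2$. It increases on $(0,1/2)$, since its derivative has the sign of $(1-\xi)\ln(1-\xi)-\xi\ln\xi$, which is concave there and vanishes at both ends.

By~\eqref{eq:range}, $4\le2^h=2+\theta+1/\theta\le n+3$. Write $h=2+\delta$ with $\delta\ge0$. The exponential series gives $n-1\ge4(2^\delta-1)\ge2.7\delta+0.9\delta^2\ge0.9\,\delta h$. Consequently,
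\[
\log_2M\le2h+\frac{n-1}{h}=\frac{n+7}{2}+\delta\Big(2-\frac{n-1}{2h}\Big)\le\frac{n+7}{2}+\delta(2-0.45\,\delta)<\frac n2+6 .\qedhere
\]
\end{proof}

\begin{corollary}
In every game and at every interior vertex $v$, the ratio $T_v(B)/B$ converges to $\tau_v$, with error $O(1/B)$.
\end{corollary}

\section{Tightness of the Pipe}

We return to the game $\G_m$ of Example~\ref{ex:arms}, which has $n=2m+1$ interior vertices. Haddad and Monmege~\cite{HM14} used a Markov chain of this shape to show that value iteration can converge slowly. Substitution in~\eqref{eq:cont} shows that $\tau_c=1$, $\tau_{p_i}=1-2^{i-m-1}$, and $\tau_{q_i}=1/\tau_{p_i}$.

A slow random walk does not by itself imply a large gap, since rounding helps \PO only at some budgets. We mark a sparse set of budgets at which it does help, and show that he gains one coin at each mark and never has to give it back.

\begin{theorem}\label{thm:tight}
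For $m\ge26$, the center of $\G_m$ satisfies $T_c(B)\le B-2^{m-11}$ for all $B\ge4^m$.
\end{theorem}

\begin{proof}
Let $Q=2^m$ and $X=Q/(256m)$. Since $m\ge26$, we have $X\ge2^{m/2}$. For $j\ge1$, call $[jQ,(j+1)Q)$ \emph{block $j$}, and mark in it the integers
\[
jQ+Q/4+64mj\cdot l\qquad(1\le l\le\lfloor X/j\rfloor).
\]
All marks of block $j$ lie in $(jQ+Q/4,\ jQ+Q/2]$. Each of them is at distance at least $64mj$ from the preceding mark, if there is one. Blocks with $j>X$ have no marks, so all marks are below $Q^2$. Their total number $K_\infty=\sum_j\lfloor X/j\rfloor$ satisfies
\[
2^{m-11}\le\frac{Xm}{6}\le\frac X2\ln X\le K_\infty\le X(1+\ln X)\le\frac{Q}{256}.
\]
For an integer $B$, let $K(B)$ be the number of marks that are at most $B$, and let $F(B)=B-K(B)$. Both functions are nondecreasing. We prove by induction on $B\in\Nat$ that
\[
T_c(B)\le F(B),
\]
which implies the theorem. For $B<Q$ we have $K(B)=0$, and Thm.~\ref{thm:known} applies. Now let $B=(j+\varphi)Q$ with an integer $j\ge1$ and $0\le\varphi<1$. For $1\le i\le m$, put
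\[
U_i=2^{i+1}j,\qquad\Delta_i=K(B)-K(B-U_i),\qquad\text{and let}\quad\Sigma=\sum_{i=1}^m2^{-i}\Delta_i .
\]

\medskip\noindent\emph{Counting recent marks.}
We first show that
\begin{equation}\label{eq:sigma}
\Sigma\le\min\{9/8,\ \ 7/8+\varphi,\ \ 15/8-\varphi\}.
\end{equation}
For $i\le m-2$, the interval $(B-U_i,B]$ lies above $jQ/2$. Its marks belong to blocks of index at least $\max\{1,\lfloor j/2\rfloor\}\ge j/3$, so they are at least $64mj/3$ apart. Thus $\Delta_i\le1+6\cdot2^i/(64m)$. For $i\in\{m-1,m\}$ we use $\Delta_i\le Q/256$. Altogether $\Sigma\le1+6/64+3/256<9/8$, which proves~\eqref{eq:sigma} for $\varphi\in[1/4,3/4]$.

For the other values of $\varphi$ we have $\Delta_1=0$. Indeed, if $j\le Q/16$, then $U_1\le Q/4$, while there is no mark in $(B-Q/4,B]$. If $j>Q/16$, then blocks of index at least $j/3>X$ have no marks. With $\Delta_1=0$ the estimate above improves to $\Sigma<5/8$, and~\eqref{eq:sigma} follows.

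At $c$, \PO will bid $j$. We treat the two outcomes in turn.

\medskip\noindent\emph{The arm of the target.}
Define $z_1=j$ and $z_{i+1}=2z_i+\Delta_i-1$. The number $z_i$ is what \PO has paid when he arrives at $p_i$. The sequence is positive and nondecreasing, and
\[
z_{i+1}=1+2^i\Big(j-1+\sum_{l\le i}2^{-l}\Delta_l\Big).
\]
By~\eqref{eq:sigma}, we have $z_{i+1}\le1+2^i(j+1/8)\le U_i$ and $z_{m+1}\le1+B-Q/8\le F(B)$.

We show that $T_{p_i}(B)\le F(B)-z_i$ for $i=m+1,\dots,1$. The case $i=m+1$ holds because $p_{m+1}=t$. For $i\le m$, use~\eqref{eq:two} with the bid $b=z_{i+1}-z_i$. First, $b+T_{p_{i+1}}(B)\le F(B)-z_i$. Second, $b+1=z_i+\Delta_i\le z_{i+1}\le\min\{U_i,B\}$, so the induction hypothesis on $T_c$ gives
\[
T_c(B-b-1)\le B-z_i-\Delta_i-K(B-U_i)=F(B)-z_i .
\]

\medskip\noindent\emph{The arm of the sink.}
Define $w_1=j+1$, $\gamma_i=F(B)-F(B-w_i)$, and $w_{i+1}=w_i+\gamma_i+1$. The number $w_i$ is the least that \PT has paid when she arrives at $q_i$. Since $0\le\gamma_i\le w_i$, we have $w_i+1\le2^{i-1}(j+2)\le U_i$. Hence $\gamma_i\ge w_i-\Delta_i$, that is, $w_{i+1}+1\ge2(w_i+1)-\Delta_i$. By~\eqref{eq:sigma},
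\[
w_{m+1}+1\ge Q(j+2-\Sigma)\ge B+Q/8,
\]
so $w_{m+1}>B$.

We show that $T_{q_i}(B-w_i)\le F(B)$ for $i=m+1,\dots,1$. This is trivial when $w_i>B$, and in particular for $i=m+1$. Otherwise,~\eqref{eq:two} with the bid $\gamma_i$ and the induction hypothesis on $T_c$ give
\[
T_{q_i}(B-w_i)\le\max\{\gamma_i+F(B-w_i),\ T_{q_{i+1}}(B-w_{i+1})\}\le F(B).
\]

Finally, $T_c(B)\le\max\{j+T_{p_1}(B),\ T_{q_1}(B-j-1)\}\le F(B)$ by~\eqref{eq:two}.
\end{proof}

For even $n$, we add to $\G_m$ a vertex with edges to $t$ and $s$. Together with Thm.~\ref{thm:pipe}, this gives the following.

\begin{corollary}
The supremum of $\tau_vB-T_v(B)$, over all games with $n$ interior vertices, all interior $v$, and all $B\in\Nat$, is $\Theta(2^{n/2})$. The lower bound holds in games of out-degree two and for all sufficiently large $B$.
\end{corollary}

\section{Bids, Duration, and Periodicity}

Throughout this section, $W=2^{n/2+6}$, and asymptotic notation refers to a fixed game.

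\subsection{Winning Bids}

The next statement was conjectured in~\cite[Sec.~7]{AMSTZ23}, with an unspecified fraction and error.

\begin{corollary}\label{cor:bids}
Let $v$ be interior. The first bid $b$ of any winning strategy from $\zug{v,T_v(B),B}$ satisfies $r_vB-W-1\le b\le r_vB+W$.
\end{corollary}

\begin{proof}
Let $\zug{b,u}$ be the first action. By~\eqref{eq:action} and Thm.~\ref{thm:pipe}, $b\le T_v(B)-T_u(B)\le(\tau_v-\tau_u)B+W\le r_vB+W$. The lower bound is clear if $b\ge B$. Otherwise $\tau_v^+$ is finite, and the same two results give $\tau_vB\ge\tau_v^+(B-b-1-W)$. Divide by $\tau_v^+$ and use $r_v=1-\tau_v/\tau_v^+$.
\end{proof}

\subsection{Duration of Plays}

Let $\Steps(B)=\max_v\rho_B(v)$ be the number of turns that \PO may need when he holds exactly the threshold budget. In~\cite[Sec.~6]{AMSTZ23} it is shown to be $O(B)$ and conjectured to be $O(\log B)$. Flat vertices turn out to be an obstruction, and the only one.

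\begin{theorem}\label{thm:steps}
In every game without flat vertices, $\Steps(B)=O(\log B)$. There is a game in which $\Steps(B)\ge B-O(1)$.
\end{theorem}

\begin{proof}
Suppose that $r=\min_vr_v>0$. Let \PO play the actions selected in Lem.~\ref{lem:descent} for the current budget of \PT, ignoring any surplus of his own. By~\eqref{eq:action} he stays at or above the threshold, and $n$ wins in a row take him to $t$. By Cor.~\ref{cor:bids}, a win of \PT reduces her budget from $B$ to at most $\min\{B-1,\ (1-r)B+W\}$. So she wins $O(\log B)$ biddings, which proves the first claim.

\medskip\noindent\emph{Construction.}
Let $c$ be the center of $\G_{26}$, and let $R=4^{26}+1$. By Thms.~\ref{thm:pipe} and~\ref{thm:tight}, there is a positive integer $C$ with $B-C\le T_c(B)\le B-7$ for all $B\ge R-1$. Take this game together with $\race(1,1)$ and $\race(2R,R)$, identifying their targets and identifying their sinks. Add a vertex $g$ with edges to $c$ and $s$, and a vertex $e$ with edges to the two race roots and $s$. By Thm.~\ref{thm:known}, $T_e(B)=B+\min\{B,\ 2R\lfloor B/R\rfloor\}$. Thus
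\[
2B-C\le T_g(B)\le2B-7\quad\text{for }B\ge R-1,\qquad
T_e(B)=\begin{cases}B&\text{if }B<R,\\2B&\text{if }B\ge R.\end{cases}
\]
Finally, add vertices $v_0,\dots,v_C$ with $N(v_0)=\{v_1,e\}$ and $N(v_i)=\{v_{i+1},v_0\}$ for $1\le i\le C$, where $v_{C+1}=g$.

\medskip\noindent\emph{The threshold at $v_0$.}
We claim that $T_{v_0}(B)\le2B-5$ for $B\ge R-1$. For $B=R-1$, let \PO bid $0$ and move toward $g$. Since \PT wins only finitely often, the token reaches $g$ or $e$ with his budget intact, and $2B-5$ suffices at both. For $B\ge R$ we use induction on $B$. Applying~\eqref{eq:two} with the bid $0$ for $i=C,\dots,1$ gives $T_{v_i}(B)\le\max\{T_{v_{i+1}}(B),\,T_{v_0}(B-1)\}\le2B-7$. With the bid $2$ we then get $T_{v_0}(B)\le\max\{2+T_{v_1}(B),\,T_e(B-3)\}\le2B-5$.

\medskip\noindent\emph{Delaying.}
Fix any winning strategy of \PO from $\zug{v_0,T_{v_0}(B),B}$. Let \PT play $\zug{2,e}$ at $v_0$ and $\zug{1,v_0}$ at $v_1,\dots,v_C$. We claim that as long as her current budget $B_2$ is at least $R+2$, each turn preserves the following invariant. The token is on $v_0$ with $B_1\le2B_2-5$, or it is on $v_i$ with $1\le i\le C$ and $B_1\le2B_2-6-i$.

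The token cannot move from $v_0$ to $e$, because $B_1<2(B_2-2)=T_e(B_2-2)$ and the strategy of \PO is winning. So at $v_0$ he pays at least $2$ and moves to $v_1$, which preserves the invariant. If \PT wins at $v_i$, the token returns to $v_0$ with $B_1\le2(B_2-1)-5$. If \PO wins at $v_i$, he pays at least $1$. He cannot enter $g$, since he would hold at most $2B_2-7-C<T_g(B_2)$, and any other move preserves the invariant.

\PT loses at most one coin in each of these turns, so the play lasts at least $B-R-1$ turns.
\end{proof}

\subsection{Periodicity}

A threshold function is \emph{eventually periodic} if there are integers $a\ge1$ and $a'$ with $T_v(B+a)=T_v(B)+a'$ for all large $B$. In DAGs this always holds~\cite[Sec.~4.2]{AMSTZ23}. By Thm.~\ref{thm:pipe}, it requires $\tau_v$ to be rational in any graph. Rationality is not sufficient.

\begin{theorem}\label{thm:aperiodic}
There is a game in which all interior ratios are rational and some vertex $v$ satisfies, for $B\ge1$,
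\[
T_v(B)=\begin{cases}B-2&\text{if }B=3\cdot2^k+1\text{ for some }k\in\Nat,\\B-1&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Take $\TOW(3)$ and $\race(6,3)$ with a common target and sink, and add vertices $u,v,w$. The edges from $w$ lead to $s$, to the middle vertex of $\TOW(3)$, and to the root of the race. Let $N(v)=\{u,w\}$ and $N(u)=\{t,v\}$. Then $\tau_u=1/2$, $\tau_v=1$, $\tau_w=2$, and the ratios in the two components are rational as well. By Thm.~\ref{thm:known}, $T_w(B)=B$ for $B\le2$ and $T_w(B)=2B-1$ for $B\ge3$. In particular $T_u\le T_w$.

For a budget $Y\in\Nat$ of \PO, let $L$ be the largest integer with $T_w(L)\le Y$. Thus $L=\lceil Y/2\rceil$ if $Y\ne2$, and $L=2$ if $Y=2$. Let $Z(Y)$ be the largest $z$ with $T_v(Y+z)\le Y$. By Thm.~\ref{thm:pipe}, it is finite and nonnegative.

Consider the configuration $\zug{v,Y,Y+z}$ with $z\ge1$. By~\eqref{eq:rec}, the best bid of \PO is the least one that protects him against a move to $w$, namely $Y+z-1-L\ge0$. It leaves him with $L+1-z$ at $u$, where he bids everything. So he wins if and only if $L+1-z\ge0$ and $T_v(Y-L+2z-2)\le L+1-z$. In other words,
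\[
Z(Y)\ge z\iff L+1-z\ge0\ \text{ and }\ Z(L+1-z)\ge Y-2L+3z-3 .
\]
Here $Y-2L$ equals $-2$ for $Y=2$, equals $-1$ for odd $Y$, and equals $0$ otherwise. Taking $z=1$ shows that $Z(Y)\ge1$. Taking $z=3$ shows that $Z(Y)\le2$, by induction on $Y$. Taking $z=2$ then shows that $Z(Y)=2$ exactly when $Y=2$, or $Y$ is odd and $Z((Y-1)/2)=2$. These are the numbers $Y=3\cdot2^k-1$, and the formula for $T_v$ follows.
\end{proof}

\section{Conclusion}

We showed that poorman discrete-bidding thresholds lie in a pipe of constant width in every graph, and that the worst-case width is $\Theta(2^{n/2})$. Winning bids accordingly follow the continuous bids up to a constant. Cycles do, however, allow plays of linear length and aperiodic thresholds.

Several questions remain. We did not optimize the constants in Thms.~\ref{thm:pipe} and~\ref{thm:tight}, and we do not know whether the cubic bound for tug-of-war is tight. It would also be interesting to decide whether a given game has eventually periodic thresholds, and to find the complexity of computing $T_v(B)$ when $B$ is written in binary.

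\end{document}
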